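\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand*{\Ptens}{\mathbin{\widehat\otimes}}
\newcommand*{\vtens}{\mathbin{\overline\otimes}}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\cb}{\mathrm{cb}}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\UCB}{UCB(\widehat G)}
\newcommand*{\la}{\langle}
\newcommand*{\ra}{\rangle}
\begin{document}
\title[Modules over Fourier algebras]{Projectivity and flatness
for modules over Fourier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Fourier algebra $A(G)$ of a locally compact group is shown to be
projective as an operator module over itself exactly when $G$ is an IN group,
and flat exactly when $G$ is inner amenable. This answers a question of
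Forrest, Lee and Samei and proves a conjecture of Crann and Tanko.
We also determine when $VN(G)$, $A(G)^{**}$ and $L^p(VN(G))$ are projective,
and we exhibit a noncompact group with $B(G)=A(G)\oplus\CC 1$.
\end{abstract}
\maketitle

\section{Introduction}

Dales and Polyakov \cite{DP} related the projectivity of the standard
$L^1(G)$-modules to the structure of the locally compact group $G$. For
instance, $L^1(G)$ is always projective, $M(G)$ is projective exactly when
$G$ is discrete, and $L^\infty(G)$ exactly when $G$ is finite. The dual
problem, for operator modules over the Fourier algebra $A(G)$, was taken up by
Forrest, Lee and Samei \cite{FLS}. There the first case, that of the module
$A(G)$ itself, was left open.

By results of Ruan and Xu \cite{RX}, $A(G)$ is projective if $G$ is an IN
group and flat if $G$ is inner amenable. On the other hand, Aristov observed
that $A(SL(3,\mathbb R))$ is not projective (see \cite[\S4.1]{FLS}). Crann and
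Tanko \cite{CT} proved the converses of both results of Ruan and Xu under the
additional assumption that the splitting morphism is completely contractive.
That assumption lets them apply Tomiyama's theorem on projections of norm
one. Without it, they showed that $A(G)$ is not flat when $VN(G)$ is an
injective von Neumann algebra and $G$ has a closed subgroup isomorphic to the
free group $\mathbb F_2$. They conjectured that flatness always implies inner
amenability \cite[\S3]{CT}.

We remove the restriction on the norm: $A(G)$ is flat if and only if $G$ is
inner amenable (Theorem \ref{thm:flat}), and projective if and only if $G$ is
an IN group (Theorem \ref{thm:IN}). In place of Tomiyama's theorem we use an
estimate showing that any splitting morphism yields a state on $VN(G)$ whose
distance from its conjugates is bounded away from $2$.

We then turn to other modules considered in \cite{FLS}. The arguments given
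there against projectivity of $VN(G)$ and $A(G)^{**}$, for discrete $G$, need
an infinite amenable subgroup, and the evidence given there for the role of
amenability comes from groups containing $\mathbb F_2$. We prove that $VN(G)$,
$A(G)^{**}$ and $\UCB^*$ are projective only for finite groups
(Theorem \ref{thm:finite}), and that $\UCB$ and $L^p(VN(G))$, $1<p<\infty$,
are projective only for discrete amenable groups (Theorem \ref{thm:amen}).

For the Fourier--Stieltjes algebra $B(G)$ the answer suggested by duality is
wrong. By \cite[\S4.2]{FLS}, $B(G)$ is projective if and only if $G$ is compact
or $A(G)$ has codimension one in $B(G)$. The second alternative was excluded
there for IN groups, maximally almost periodic groups, connected groups and
Lie groups, and was expected never to occur. Theorem \ref{thm:B} shows that
it does occur.

\section{Preliminaries}

Throughout, $G$ is a locally compact group with identity $e$ and left regular
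representation $s\mapsto\lambda_s$. We write $A=A(G)$ and identify $A^*$ with
$VN(G)$ by $\la\lambda_s,u\ra=u(s)$. The group acts on $VN(G)$ by the
automorphisms $\alpha_s(x)=\lambda_s x\lambda_s^*$. One calls $G$ an
{\em IN group} if $e$ has a compact neighbourhood invariant under conjugation,
and {\em inner amenable} if $L^\infty(G)$ has a conjugation invariant mean.
(With this definition all discrete groups are inner amenable.)

Our references for operator spaces are \cite{ER,Pisier}. The symbol $\Ptens$
denotes the operator space projective tensor product. A {\em module} is an
operator space $X$ with a completely bounded left action of $A$, and a
{\em morphism} is a completely bounded module map. We write $X_{\mathrm{es}}$
for the closed linear span of the products $u\cdot x$, and call $X$
{\em essential} if $X_{\mathrm{es}}=X$. By definition,
$\UCB=VN(G)_{\mathrm{es}}$.

Projectivity and flatness are understood in the relative sense. Let
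$A_+=A\oplus_1\CC 1$ be the unitization of $A$. A module $X$ is
{\em projective} if the action $\pi\colon A_+\Ptens X\to X$ has a right
inverse $\rho$ that is a morphism, where $A$ acts on the first tensor factor.
If $X$ is essential, then $\rho$ takes values in the second summand of
\[
A_+\Ptens X=(1\otimes X)\oplus(A\Ptens X).
\]
A module is {\em flat} if its dual is relatively injective. For $X=A$ both
notions have a concrete form. The adjoint of the product of $A$ is the normal
$*$-homomorphism $\Gamma\colon VN(G)\to VN(G)\vtens VN(G)$ with
$\Gamma(\lambda_s)=\lambda_s\otimes\lambda_s$. By a {\em splitting} we mean a
completely bounded map $\Phi\colon VN(G)\vtens VN(G)\to VN(G)$ such that
\begin{equation}
\label{split}
\Phi\Gamma=\id,\qquad \Phi(u\cdot T)=u\cdot\Phi(T)
\end{equation}
for all $u\in A$ and all $T$, with $u$ acting on the first leg of $T$. Then $A$
is flat if and only if a splitting exists, and projective if and only if a
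normal splitting exists \cite[\S2]{CT}. We say that $A$ is {\em $1$-flat}, or
{\em $1$-projective}, if the splitting in question can be chosen completely
contractive.

Three standard facts will be used.
\begin{itemize}
\item[(a)] Compactly supported elements of $B(G)$ belong to $A$. Each
neighbourhood of $e$ supports some $u\in A$ with $\|u\|=u(e)=1$. Each element
of $A$ vanishing at $e$ is a norm limit of elements vanishing near $e$
\cite{Eymard}.
\item[(b)] Let $N$ be a von Neumann algebra and let $\Phi\colon N\to B(H)$
satisfy $\|\Phi\|_{\cb}\le C$. Then $\Phi=V^*\sigma(\cdot)W$ for a unital
$*$-representation $\sigma$ of $N$ and operators with
$\|V\|,\|W\|\le C^{1/2}$ \cite[Theorem 8.4]{Paulsen}. If $\Phi$ is normal, one
may replace $\sigma$ by its normal part.
\item[(c)] In the standard form of $N$, each normal state $\psi$ is the vector
state of a canonical unit vector $\xi_\psi$, and
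$\|\xi_\psi-\xi_\chi\|^2\le\|\psi-\chi\|$. There is a unitary representation
$\beta\mapsto U_\beta$ of the automorphism group of $N$ with
$U_\beta xU_\beta^*=\beta(x)$ and $U_\beta\xi_\psi=\xi_{\psi\circ\beta^{-1}}$
\cite{Haagerup}.
\end{itemize}

The modules $L^p(VN(G))$ are constructed in \cite[\S6]{FLS} and \cite{Daws}.
We need their explicit form only for discrete $G$. In that case let $X_1=A$,
and let $X_\infty$ be $VN(G)$, regarded as a space of functions through
$f\mapsto\lambda(f)=\sum_s f(s)\lambda_s$. Then $X_\infty\subset X_1$, and
$L^p(VN(G))$ is the complex interpolation operator space
\[
X_p=(X_\infty,X_1)_{1/p}\qquad(1<p<\infty),
\]
with the pointwise action of $A$. (In \cite{Daws} the right regular
representation is used instead of $\lambda$, which gives the same matrix
norms.) Its norm is $\|f\|_p=\tau(|\lambda(f)|^p)^{1/p}$, where $\tau$ is the
canonical trace. The point masses $\delta_s$ span a dense subspace of $X_p$, so
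$X_p$ is essential. The space $X_2$ is the operator Hilbert space $OH$ with
orthonormal basis $(\delta_s)$ \cite[Chapter 7]{Pisier}.

\section{Flatness}

The first lemma is an instance of a familiar fixed point argument.

\begin{lemma}
\label{lemma:fixed}
Let $s\mapsto\beta_s$ be an action of a group by automorphisms of a von Neumann
algebra $N$. Suppose that a state $\psi$ on $N$ satisfies
\[
\sup_s\|\psi\circ\beta_s-\psi\|<2.
\]
Then $N$ has an invariant state, which can be chosen normal if $\psi$ is normal.
\end{lemma}
\begin{proof}
Assume first that $\psi$ is normal, and denote the supremum by $2-2\delta$.
Put $\xi=\xi_\psi$ and $U_s=U_{\beta_s}$. By (c),
$\|U_s\xi-\xi\|^2\le2-2\delta$, that is,
$\operatorname{Re}\la U_s\xi,\xi\ra\ge\delta$ for all $s$. Let $\eta$ be the
unique vector of least norm in the closed convex hull of the vectors $U_s\xi$.
It is fixed by every $U_s$, and it is nonzero because
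$\operatorname{Re}\la\eta,\xi\ra\ge\delta$. The vector state of
$\eta/\|\eta\|$ is normal and invariant.

An arbitrary $\psi$ is a normal state on $N^{**}$. Apply the first case to the
automorphisms $\beta_s^{**}$, and restrict the resulting state to $N$.
\end{proof}

The next lemma is the main step. The vectors in its proof are modelled on those
in Jolissaint's proof \cite{Jol} of the representation theorem for completely
bounded multipliers of $A(G)$.

\begin{lemma}
\label{lemma:state}
Let $\Phi$ be a splitting with $\|\Phi\|_{\cb}\le C$. Then there is a state
$\psi$ on $VN(G)$ such that
\[
\|\psi\circ\alpha_g-\psi\|\le2-\frac1{2C^2}\qquad(g\in G).
\]
If $\Phi$ is normal, then $\psi$ can be chosen normal.
\end{lemma}
\begin{proof}
Fix $s\in G$ and $x\in VN(G)$, and put $y=\Phi(\lambda_s\otimes x)$. By
\eqref{split}, $u\cdot y=u(s)y$ for all $u\in A$. Choosing $v\in A$ with
$v(s)=1$, we get
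\[
\la y,u\ra=\la v\cdot y,u\ra=\la u\cdot y,v\ra=u(s)\la y,v\ra .
\]
So $y$ is a multiple of $\lambda_s$. Hence there are functionals
$\phi_s\in VN(G)^*$ with
\begin{equation}
\label{phi}
\Phi(\lambda_s\otimes x)=\phi_s(x)\lambda_s,\qquad \phi_s(\lambda_s)=1,
\end{equation}
the second equality being a consequence of $\Phi\Gamma=\id$.

Write $\Phi=V^*\sigma(\cdot)W$ as in (b), with $\sigma$ normal if $\Phi$ is
normal. Fix a unit vector $\zeta\in L^2(G)$ and set
\[
\theta(x)=\sigma(1\otimes x),\qquad
a_s=\sigma(\lambda_s\otimes\lambda_s)W\lambda_s^*\zeta,\qquad
b_s=\sigma(\lambda_s\otimes\lambda_s)V\lambda_s^*\zeta .
\]
Then $\theta$ is a unital $*$-representation of $VN(G)$, and
$\|a_s\|,\|b_s\|\le C^{1/2}$. By \eqref{phi},
\begin{align*}
\la\theta(x)a_s,b_t\ra
&=\bigl\la\Phi(\lambda_{t^{-1}s}\otimes\lambda_t^*x\lambda_s)\lambda_s^*\zeta,
\lambda_t^*\zeta\bigr\ra\\
&=\phi_{t^{-1}s}(\lambda_t^*x\lambda_s).
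\end{align*}
Taking $(s,t)=(e,g^{-1})$ and then $(s,t)=(g,e)$, we obtain two expressions for
the same functional:
\begin{equation}
\label{two}
\phi_g(\lambda_gx)=\la\theta(x)a_e,b_{g^{-1}}\ra
=\la\theta(\alpha_g(x))a_g,b_e\ra .
\end{equation}
Each of them contains a vector that does not depend on $g$. Accordingly, define
a positive functional on $VN(G)$ by
\[
\omega(x)=\la\theta(x)a_e,a_e\ra+\la\theta(x)b_e,b_e\ra .
\]
Since $\la a_e,b_e\ra=1$, we have $0<\omega(1)\le2C$.

Let $p\in VN(G)$ be a projection. We use the first expression in \eqref{two}
for $x=p$ and the second for $x=1-p$. This gives
\begin{align*}
1&=\phi_g(\lambda_gp)+\phi_g(\lambda_g(1-p))\\
&\le C^{1/2}\bigl(\|\theta(p)a_e\|+\|\theta(\alpha_g(1-p))b_e\|\bigr)\\
&\le(2C)^{1/2}\bigl(\omega(p)+\omega(\alpha_g(1-p))\bigr)^{1/2}.
\end{align*}
Thus the state $\psi=\omega/\omega(1)$ satisfies
$\psi(p)+\psi(\alpha_g(1-p))\ge1/(4C^2)$, or equivalently
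\[
(\psi\circ\alpha_g-\psi)(2p-1)\le2-\frac1{2C^2}.
\]
The convex hull of the symmetries $2p-1$ is norm dense in the self-adjoint part
of the unit ball of $VN(G)$. As $\psi\circ\alpha_g-\psi$ is hermitian, the
required bound follows. Finally, $\psi$ is normal whenever $\sigma$ is.
\end{proof}

\begin{theorem}
\label{thm:flat}
For every locally compact group $G$, these statements are equivalent:
\begin{itemize}
\item[(i)] $A(G)$ is a flat module;
\item[(ii)] $A(G)$ is $1$-flat;
\item[(iii)] $G$ is inner amenable.
\end{itemize}
\end{theorem}
\begin{proof}
The implication (iii)$\Rightarrow$(ii) is due to Ruan and Xu \cite{RX} (see
\cite[Theorem 3.4]{CT}), and (ii) contains (i).

(i)$\Rightarrow$(iii). By Lemmas \ref{lemma:state} and \ref{lemma:fixed},
$VN(G)$ has a state invariant under all $\alpha_g$. According to
\cite[Proposition 3.2]{CT}, such a state exists if and only if $G$ is inner
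amenable.
\end{proof}

A module $X$ is called {\em $C$-injective} if every morphism $T$ from a closed
submodule of a completely contractive module $Y$ into $X$ extends to a morphism
$Y\to X$ of completely bounded norm at most $C\|T\|_{\cb}$. Crann \cite{Crann}
proved that $VN(G)$ is $1$-injective if and only if $G$ is amenable. Here too
the constant is irrelevant.

\begin{corollary}
If the module $VN(G)$ is $C$-injective for some $C$, then $G$ is amenable.
\end{corollary}
\begin{proof}
Extending $\Gamma^{-1}$ from the range of $\Gamma$ gives a splitting, so $G$ is
inner amenable by Theorem \ref{thm:flat}. By \cite[Corollary 3.7]{CT},
$C$-injectivity of $VN(G)$ forces every closed inner amenable subgroup of $G$
to be amenable.
\end{proof}

\section{Projectivity}

\begin{theorem}
\label{thm:IN}
For every locally compact group $G$, these statements are equivalent:
\begin{itemize}
\item[(i)] $A(G)$ is a projective module;
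\item[(ii)] $A(G)$ is $1$-projective;
\item[(iii)] $G$ is an IN group.
\end{itemize}
\end{theorem}
\begin{proof}
Again (iii)$\Rightarrow$(ii) comes from \cite{RX} (see
\cite[Proposition 3.9]{CT}), and (ii) contains (i).

(i)$\Rightarrow$(iii). There is a normal splitting, so Lemmas
\ref{lemma:state} and \ref{lemma:fixed} provide a normal state on $VN(G)$
invariant under all $\alpha_g$. This state is a function
$u\in A\subset C_0(G)$ with $u(e)=1$ and $u(gsg^{-1})=u(s)$ for all $g,s\in G$.
The set $\{s:|u(s)|\ge1/2\}$ is a compact invariant neighbourhood of $e$.
\end{proof}

\begin{remark}
The $ax+b$ group is amenable and, being non-unimodular, is not an IN group. Its
Fourier algebra is therefore operator amenable and flat, but not projective.
\end{remark}

We pass to the other modules. For $s\in G$ let
$\varepsilon_s\colon A_+\Ptens X\to X$ be the contraction
$u\otimes x\mapsto u(s)x$, where the adjoined identity is regarded as the
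constant function $1$.

\begin{lemma}
\label{lemma:discrete}
Suppose that a projective module $X$ contains a vector $x\ne0$ with
$u\cdot x=u(e)x$ for all $u\in A$. Then $G$ is discrete.
\end{lemma}
\begin{proof}
The element $z=\rho(x)$ is nonzero and satisfies $u\cdot z=u(e)z$. In
particular, $z\in A\Ptens X$. We claim that $\varepsilon_e(z)\ne0$.

Assume the contrary. Fix $w\in A$ with $w(e)=1$. If finite tensors $z_n$
converge to $z$, then so do $z_n-w\otimes\varepsilon_e(z_n)$, and these are
sums of elementary tensors whose first factors vanish at $e$. By (a), we can
therefore approximate $z$ by finite sums $z'=\sum_i u_i\otimes x_i$ in which
all $u_i$ vanish near $e$. For such a sum, (a) gives $u\in A$ with
$\|u\|=u(e)=1$ and $u\cdot z'=0$. Then
$\|z\|=\|u\cdot(z-z')\|\le\|z-z'\|$. Hence $z=0$, and the claim follows.

Choose $F\in X^*$ with $F(\varepsilon_e(z))\ne0$, and put
$v=(\id\otimes F)(z)\in A$. Then $v(e)\ne0$ and $uv=u(e)v$ for all $u\in A$.
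So the continuous function $v$ is nonzero precisely at $e$.
\end{proof}

The following criterion is related to \cite[Proposition 1.3]{DP}.

\begin{lemma}
\label{lemma:codim}
Let $G$ be infinite and discrete, and let $X$ be a projective module with
$\dim(\delta_s\cdot X)\le1$ for all $s\in G$. Then
$\dim X/X_{\mathrm{es}}\le1$.
\end{lemma}
\begin{proof}
Write $\rho(x)=1\otimes Px+\rho_0(x)$ with $\rho_0(x)\in A\Ptens X$. Since
$x=Px+\pi\rho_0(x)$, the kernel of $P$ lies in $X_{\mathrm{es}}$. It suffices
to show that $P$ is not injective on any two-dimensional subspace $Y\subset X$.

For each $s$ choose a unit vector $y_s\in Y$ with $\delta_s\cdot y_s=0$. Then
\[
Py_s+\varepsilon_s\rho_0(y_s)=\varepsilon_s\rho(y_s)
=\varepsilon_s\rho(\delta_s\cdot y_s)=0 .
\]
Because $A\subset c_0(G)$, we have $\varepsilon_s(z)\to0$ as $s\to\infty$ for
every $z\in A\Ptens X$, uniformly on compact sets. Thus $Py_s\to0$, and $P$ is
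not injective on $Y$.
\end{proof}

\begin{theorem}
\label{thm:finite}
For every locally compact group $G$, these statements are equivalent:
\begin{itemize}
\item[(i)] $VN(G)$ is projective;
\item[(ii)] $A(G)^{**}$ is projective;
\item[(iii)] $\UCB^*$ is projective;
\item[(iv)] $G$ is finite.
\end{itemize}
\end{theorem}
\begin{proof}
For finite $G$ all three modules are isomorphic to $A$, which is projective.
Conversely, let $X$ be one of them and assume that it is projective.

We first check the hypothesis of Lemma \ref{lemma:discrete}. In $VN(G)$ take
$x=\lambda_e$. For the other two modules, choose for each neighbourhood $U$ of
$e$ a function $u_U\in A$ supported in $U$ with $\|u_U\|=u_U(e)=1$. Let
$w\in A$ be equal to $1$ near $e$. For $v\in A$ and small $U$ we have
$vu_U-v(e)u_U=(v-v(e)w)u_U$, which tends to $0$ by (a). So a weak$^*$ cluster
point $m\in A^{**}$ of $(u_U)$ satisfies $v\cdot m=v(e)m$ and
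$m(\lambda_e)=1$. The same is true of its restriction to $\UCB$, which contains
$\lambda_e$. Hence $G$ is discrete in all three cases.

Now $\delta_s\cdot x=\la x,\delta_s\ra\lambda_s$ for $x\in VN(G)$, so that
$\UCB=C_r^*(G)$. Dually, $\delta_s\cdot F=F(\lambda_s)\delta_s$ for $F$ in
$A^{**}$ or in $C_r^*(G)^*$, so that $X_{\mathrm{es}}=A$ for these two modules.
Suppose that $G$ is infinite. Then $\dim X/X_{\mathrm{es}}\le1$ by
Lemma \ref{lemma:codim}. Choose a countably infinite subgroup $H\subset G$. The
canonical conditional expectation and the restriction maps give surjections
\[
VN(G)\to VN(H),\qquad A(G)^{**}\to A(H)^{**},\qquad C_r^*(G)^*\to C_r^*(H)^*.
\]
They carry $X_{\mathrm{es}}$ into one of the separable spaces $C_r^*(H)$ and
$A(H)$. So the space on the right that corresponds to $X$ is separable.

In the first two cases $VN(H)$ is then norm separable, which is impossible for
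an infinite-dimensional von Neumann algebra. In the third case $A(H)$ is a
closed subspace of a separable dual space, so it has the Radon--Nikod\'ym
property \cite[III.3]{DU}. By \cite{Taylor} this means that $VN(H)$ is atomic.
Being also finite, $VN(H)$ is a direct sum of matrix algebras. Hence the regular
representation of $H$ has a subrepresentation $(\sigma_{ij})$ of finite
dimension $d\ge1$. The functions $\sigma_{ij}$ vanish at infinity, whereas
$\sum_{i,j}|\sigma_{ij}(s)|^2=d$ for all $s\in H$. This is a contradiction.
\end{proof}

Let $G$ be discrete, let $1<r<\infty$, and let $f$ be a finitely supported
function on $G$. Denote by $\nu_r(f)$ the completely bounded norm of the map
$A\to X_r$, $u\mapsto uf$.

\begin{lemma}
\label{lemma:kesten}
Let $G$ be discrete and let $1<q<\infty$. If there is a constant $C$ with
$\|f\|_q\le C\nu_q(f)$ for all finitely supported $f$, then $G$ is amenable.
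\end{lemma}
\begin{proof}
We record three properties of $\nu_r$. The action of $A$ on $X_1$ and
$X_\infty$ is completely contractive, so interpolation gives
\begin{equation}
\label{nu1}
\nu_r(f)\le\|f\|_r .
\end{equation}
The reiteration theorem \cite[Theorem 4.6.1]{BL}, applied to the spaces of
matrices over $X_r$, gives
\begin{equation}
\label{nu2}
\nu_q(f)\le\nu_r(f)^{1-\vartheta}\nu_2(f)^{\vartheta}
\qquad\text{if}\quad\frac1q=\frac{1-\vartheta}r+\frac\vartheta2,
\quad 0<\vartheta\le1 .
\end{equation}
Finally, $\nu_2(f)$ is the norm of $\sum_s f(s)\lambda_s\otimes\delta_s$ in
$VN(G)\otimes_{\min}OH$. By the formula for this norm
\cite[Theorem 7.1]{Pisier} and Fell's absorption principle,
\begin{equation}
\label{nu3}
\nu_2(f)^2=\Bigl\|\sum_s|f(s)|^2\lambda_s\otimes\overline{\lambda_s}\Bigr\|
=\|\lambda(|f|^2)\| .
\end{equation}

Fix an integer $k\ge2$ with $2k>q$, and put $K=\sqrt{2k}$. Choose
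$r\in(1,2k]$ and $\vartheta\in(0,1]$ as in \eqref{nu2}. Let $\mu$ be a finitely
supported probability measure on $G$, and let $f(s)=\epsilon_s\mu(s)^{1/2}$,
where the $\epsilon_s$ are independent uniformly distributed signs. Expand
$\|f\|_{2k}^{2k}=\tau\bigl((\lambda(f)^*\lambda(f))^k\bigr)$. The expectation
of a product of signs is $0$ or $1$, and so is $\tau(\lambda_s)$. Therefore
\[
\mathbb E\,\|f\|_{2k}^{2k}
\le\mathbb E\Bigl(\sum_s\epsilon_s\mu(s)^{1/2}\Bigr)^{2k}\le K^{2k}
\]
by Khintchine's inequality. Fix signs for which $\|f\|_{2k}\le K$. By
H\"older's inequality $1=\|f\|_2\le\|f\|_1^{1/3}\|f\|_4^{2/3}$, whence
$\|f\|_q\ge\|f\|_1\ge K^{-2}$. Together with \eqref{nu1}--\eqref{nu3} this
yields
\[
K^{-2}\le C\nu_q(f)\le CK^{1-\vartheta}\|\lambda(\mu)\|^{\vartheta/2}.
\]
So $\|\lambda(\mu)\|$ is bounded below by a positive constant independent of
$\mu$. If $\mu$ is symmetric, we apply this to its convolution powers and get
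$\|\lambda(\mu)\|=1$. By Kesten's criterion \cite{Kesten}, every finitely
generated subgroup of $G$ is amenable, and hence so is $G$.
\end{proof}

\begin{theorem}
\label{thm:amen}
For every locally compact group $G$ and every $p\in(1,\infty)$, these statements
are equivalent:
\begin{itemize}
\item[(i)] $L^p(VN(G))$ is projective;
\item[(ii)] $\UCB$ is projective;
\item[(iii)] $G$ is discrete and amenable.
\end{itemize}
\end{theorem}
\begin{proof}
Under (iii), $A$ is operator biprojective \cite{Aristov,Wood} and has a bounded
approximate identity. Over such an algebra all essential modules are projective
\cite[Theorem 3.4]{FLS}. This gives (i) and (ii).

(i)$\Rightarrow$(iii). By \cite[Theorem 4.12]{Daws}, $L^p(VN(G))$ is not
projective for non-discrete $G$. So $G$ is discrete, and we have a bounded right
inverse $\rho$ to $\pi\colon A\Ptens X_p\to X_p$. Let $1/p+1/q=1$. The pairing
$\la f,h\ra=\sum_s f(s)h(s)$ identifies $X_q$ isometrically with $X_p^*$. It is
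jointly completely contractive on $X_1\times X_\infty$ and on
$X_\infty\times X_1$, hence on $X_q\times X_p$ by bilinear interpolation
\cite[Theorem 4.4.1]{BL}. Consequently, for finitely supported $f$, the
functional
\[
\pi^*(f)\colon u\otimes h\mapsto\la uf,h\ra
\]
has norm at most $\nu_q(f)$ on $A\Ptens X_p$. As $f=\rho^*\pi^*(f)$, we obtain
$\|f\|_q\le\|\rho\|\,\nu_q(f)$, and Lemma \ref{lemma:kesten} applies.

(ii)$\Rightarrow$(iii). Lemma \ref{lemma:discrete} with $x=\lambda_e$ shows that
$G$ is discrete, so $\UCB=C_r^*(G)$. Since $\delta_s\cdot\lambda_s=\lambda_s$,
we have $\rho(\lambda_s)=\delta_s\otimes x_s$ for some $x_s\in C_r^*(G)$, and
$\pi\rho=\id$ gives $\la x_s,\delta_s\ra=1$. The functional
$u\otimes x\mapsto\la x,u\ra$ is contractive on $A\Ptens C_r^*(G)$. Composing it
with $\rho$, we get a bounded functional on $C_r^*(G)$ equal to $1$ at every
$\lambda_s$. Thus $\|\lambda(\mu)\|\ge\|\rho\|^{-1}$ for all finitely supported
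probability measures $\mu$, and we finish as in Lemma \ref{lemma:kesten}.
\end{proof}

It remains to consider $B(G)$. Noncompact groups for which $B(G)$ is the sum of
$A(G)$ and the Fourier algebra of an infinite compact quotient appear in
\cite{RS}. In our example the second summand consists of the constants. The
group is the automorphism group of a tree with one end, and the argument giving
compact supports is of the kind used by Ol'shanskii \cite{Olsh} for homogeneous
trees.

\begin{theorem}
\label{thm:B}
There is a noncompact, second countable, locally compact group $G$ such that
$B(G)=A(G)\oplus\CC1$. For this group, $B(G)$ is a projective module.
\end{theorem}
\begin{proof}
Let $\Omega=\{0,1,2,\dots\}$. Call the sets $\Omega\cap[\,j2^n,(j+1)2^n)$ the
{\em $n$-blocks}, and let $\Omega_n$ be the $n$-block containing $0$. Let $G$ be
the group of all permutations of $\Omega$ which, for every $n$, permute the
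$n$-blocks. Give $G$ the topology of pointwise convergence. The pointwise
stabilizers $L_n$ of the sets $\Omega_n$ form a base of neighbourhoods of $e$.

The subgroup $K_n=\{g:g\Omega_n=\Omega_n\}$ is open. Its elements preserve each
of the finite sets $\Omega_m$ with $m\ge n$, so it is a closed subgroup of a
countable product of finite groups. Since $G=\bigcup_nK_n$, the group $G$ is
locally compact and second countable. It contains the maps given by adding a
fixed number digitwise in base $2$, without carries. So it is transitive on
$\Omega$, and hence noncompact.

Let $N_n\subset K_n$ consist of the elements that map every $n$-block onto
itself. This is a compact normal subgroup of $G$, and $N_n\subset N_{n+1}$. The
restrictions of an element of $N_n$ to different $n$-blocks can be prescribed
independently. Therefore, for $m\ge n$,
\begin{equation}
\label{product}
N_n=N'\times N'',
\end{equation}
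where $N'$ consists of the elements of $N_n$ that fix every point outside
$\Omega_m$, and $N''=N_n\cap L_m$. Moreover, each $g\in K_n$ agrees on
$\Omega_n$ with an element of $N_n$, so $\bigcup_nN_n$ is dense in $G$.

Now let $u=\la\sigma(\cdot)\xi,\eta\ra\in B(G)$, where $\sigma$ is a continuous
unitary representation. The projections $P_n$ onto the spaces of $N_n$-fixed
vectors commute with $\sigma(G)$. They decrease strongly to the projection $P$
onto the $G$-fixed vectors. Hence the functions
\[
u_n=\la\sigma(\cdot)(1-P_n)\xi,\eta\ra
\]
converge in the norm of $B(G)$ to $u-\la P\xi,\eta\ra1$. As $A$ is closed in
$B(G)$, it is enough to prove that $u_n\in A$.

Vectors fixed by some $L_m$ are dense, so we may assume that $\xi$ and $\eta$
are fixed by $L_m$, with $m\ge n$. Then $\xi'=(1-P_n)\xi$ is also fixed by
$L_m$. Let $P'$ and $P''$ be the projections onto the vectors fixed by $N'$ and
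by $N''$. By \eqref{product}, $P''P'=P_n$. Take $g\notin K_m$. The block
$g\Omega_m$ is disjoint from $\Omega_m$, so $N'\subset gL_mg^{-1}$, and
$\sigma(g)\xi'$ is fixed by $N'$. Also $\eta$ is fixed by $N''$. It follows that
\[
u_n(g)=\la P'\sigma(g)\xi',P''\eta\ra=\la P_n\sigma(g)\xi',\eta\ra
=\la\sigma(g)P_n\xi',\eta\ra=0 .
\]
Thus $u_n$ is supported in the compact set $K_m$, and $u_n\in A$ by (a).

We have proved that $B(G)=A+\CC1$. The sum is direct because $G$ is noncompact.
So the module $B(G)$ is completely isomorphic to $A_+$, which is projective.
\end{proof}

\begin{remark}
The group just constructed is amenable, being an increasing union of compact
open subgroups. Its products with finite groups show that
$\dim B(G)/A(G)$ takes every positive integer value. We do not have a
description of all groups for which this dimension equals one.
\end{remark}

\end{document}
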